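\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{sub}{}[section]
\newtheorem{subsub}{}[sub]

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kq}{{\mathcal Q}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Cokernels of decomposable morphisms]{Stability of the cokernels of decomposable morphisms of type $(r,1)$}
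\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slope stability of the cokernel of a general morphism from a sum of line bundles to a trivial bundle on $\P_n$, $n\geq2$. For $b\times a$ matrices of forms of degree $d$ the answer is complete: the general cokernel is stable if and only if $a^2+b^2-\binom{n+d}{n}ab\leq1$, that is, if and only if there are stable Kronecker modules of this size. For columns of different degrees, where the automorphism group is not reductive, we find the optimal bound on the slope, in terms of $n$ and the smallest degree, above which the general cokernel is stable. For $n\geq3$ this identifies orbit spaces of morphisms with open subsets of moduli spaces of stable sheaves. The proof rests on a stability theorem for general quotients of a trivial bundle by a possibly unstable bundle on a curve.
\end{abstract}

\maketitle
\tableofcontents

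\section{Introduction}

We work over $\C$, and stability of sheaves always means slope stability. Let $\ke$ be a vector bundle of rank $a\geq 1$ on $\P_n$, $n\geq2$, and $V$ a vector space of dimension $b>a$. The group $G=\Aut(\ke)\times\GL(V)$ acts on $W=\Hom(\ke,V\ot\ko)$, and the cokernel of a morphism depends only on its orbit. We want to know when this cokernel is stable.

\begin{sub}{\sc Morphisms and their cokernels.}\rm\\
In \cite{DT} Dr\'ezet and Trautmann construct quotients of spaces of morphisms between decomposable sheaves. In their terminology the morphisms
\[
\ke=\bigoplus_{1\leq i\leq r}m_i\ko(-d_i)\lra V\ot\ko,\qquad d_1>\cdots>d_r=d\geq1,\quad m_i\geq1,
\]
are of type $(r,1)$. One of their motives is the expectation that moduli spaces of stable sheaves can be obtained as quotients of open sets of such morphisms. For this one has first to know whether any cokernel is stable. Stability of the morphism is not obviously enough, because it only tests the subsheaves which come from submatrices.

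Already in type $(1,1)$ the answer seems to have been known only in special cases.
\begin{itemize}
\item Bundles of rank $n$ are treated by Bohnhorst and Spindler, \cite{BS}.
\item The case $n=2$, $d\leq2$ is governed by the theorem of Dr\'ezet and Le Potier, \cite{DLP}.
\item For $d=1$, the case of Steiner bundles, the classification was completed by Coskun, Huizenga and Smith, \cite{CHS}, after work of Brambilla, \cite{Bra}, and Huizenga, \cite{Hui}. In \cite{CHS} semi-stability is also deduced for some matrices of higher degree.
\item For $a=1$ the cokernels are dual to syzygy bundles. Hein proved their semi-stability for $b\leq(n+1)d$ in the appendix of \cite{Bre}. Stability was then obtained from monomial examples in \cite{CMM}, \cite{Coa}, \cite{MM}, and in \cite{KK} for five plane conics, where no monomial example is stable.
\end{itemize}
\end{sub}

\begin{sub}{\sc The main idea.}\rm\\
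Like Hein we restrict the morphism to a curve. An elliptic normal curve cannot be enough, because it sees only $(n+1)d$ independent forms of degree $d$. We let the curve depend on the slope instead. It has to carry enough forms, and unless it is elliptic the restricted cokernel has to have slope less than $2$. These two requirements can always be met together.

On such a curve a destabilizing subbundle gives a factorization of the morphism through a subbundle of $V\ot\ko$. Clifford's theorem bounds the slopes of this subbundle, as in the work of Ein--Lazarsfeld and Butler, \cite{EL}, \cite{But}. We compute the tangent space of the scheme of all factorizations and estimate its dimension, one pair of Harder--Narasimhan factors at a time. The decisive constant in the estimate turns out to be given by the quadratic form of the Kronecker quiver, and this is why the result is sharp.

The result on curves is theorem \ref{curve}. Closest to it are the theorems of \cite{But} and of Mercat, \cite{Mer}, on kernel bundles and on slopes between $1$ and $2$, of Mistretta, \cite{Mis}, on general subspaces of sections of a line bundle, and of Lange and Newstead, \cite{LN}, on elliptic curves. We need to allow a fixed bundle $\ke$ of any rank, which may be unstable or have many endomorphisms.
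\end{sub}

\begin{sub}{\sc Morphisms of type $(1,1)$.}\rm\\
Throughout the paper we put
\[
N=\binom{n+d}{n},\qquad \sigma=\tfrac12\bigl(N+\sqrt{N^2-4}\bigr).
\]
Thus $\sigma(N-\sigma)=1$ and $0<N-\sigma<1/(N-1)$.

\begin{subsub}\label{main1}{\bf Theorem:}
Let $n\geq2$, $d\geq1$ and $0<a<b$. The cokernel of a general morphism $a\ko(-d)\to b\ko$ on $\P_n$ is stable if and only if
\[
a^2+b^2-Nab\leq1 .
\]
\end{subsub}

This is also the condition for the existence of stable Kronecker modules of dimension $(a,b)$ with $N$ arrows, see \cite{Dr}, \cite{Kac}.

The theorem determines the Harder--Narasimhan filtration in the remaining cases too. Let $p_0=0$, $p_1=1$, $p_{i+1}=Np_i-p_{i-1}$, and let $\kg_i$ be the general cokernel for $(a,b)=(p_i,p_{i+1})$. These are the Fibonacci bundles of \cite{Bra}. Their slopes are distinct, and by the theorem they are all stable. If $a^2+b^2-Nab>1$, the canonical decomposition of \cite{Kac} shows that the general cokernel is a sum of copies of $\kg_i$ and $\kg_{i+1}$ for some $i$.
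\end{sub}

\begin{sub}{\sc Morphisms of type $(r,1)$.}\rm\\
We write $c=-c_1(\ke)$. The cokernel of an injective morphism has rank $b-a$ and slope $c/(b-a)$. The sufficient condition does not require $\ke$ to be split.

\begin{subsub}\label{main2}{\bf Theorem:}
Let $d\geq1$ and let $\ke$ be a vector bundle on $\P_n$ such that $\ke^*(-d)$ is $0$-regular. If $d=1$, suppose that $\ke$ is a sum of line bundles. If
\[
0<b-a<(\sigma-1)\,\frac cd\ ,
\]
then a general morphism $\ke\to b\ko$ is injective and its cokernel is torsion free and stable.
\end{subsub}

By theorem \ref{main1} the constant $\sigma-1$ cannot be increased, for any $n$ and $d$. For each individual split bundle the bound is very close to a necessary one.

\begin{subsub}\label{main3}{\bf Corollary:}
Let $\ke=\bigoplus m_i\ko(-d_i)$ with $d=\min d_i\geq1$, and let $b>a$.
\begin{enumerate}
\item If $b-a<(\sigma-1)c/d$, the general cokernel is stable.
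\item If $b-a>(N-1)c/d$, no injective morphism has a semi-stable cokernel.
\item If $a\geq2$ and $c<N$, the general cokernel is stable if and only if $b-a<(N-1)c/d$.
\end{enumerate}
\end{subsub}

By duality the same criteria hold for the kernel of a general morphism $b\ko\to\ke^*$.
\end{sub}

\begin{sub}{\sc Moduli spaces of stable sheaves.}\rm\\
In the range of these results the expectation of \cite{DT} holds birationally.

\begin{subsub}\label{main4}{\bf Corollary:}
Let $n\geq3$, and suppose that $\ke=\bigoplus m_i\ko(-d_i)$ and $b$ satisfy the inequality of \ref{main1} or of \ref{main3}, {\rm(1)}. Let $U\subset W$ be the set of injective morphisms with stable cokernel. Then $U$ is open and dense, and consists of $G$-stable points for the polarization of \ref{natural}. The map from $U$ to the moduli space of stable sheaves is smooth, and its fibres are the $G$-orbits. Its image is a smooth open subset of a unirational component of dimension
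\[
b\,h^0(\ke^*)-b^2-\dim\End(\ke)+1 .
\]
\end{subsub}
\end{sub}

\begin{sub}{\sc Open problems.}\rm\\
Our answer is complete only in type $(1,1)$. For $r\geq2$ and $c\geq N$ we do not decide the ranks between $(\sigma-1)c/d$ and $(N-1)c/d$. For $n=2$, $d=1$ a part of the Dr\'ezet--Le Potier curve lies in this interval, so that no simple inequality should be expected there. We do not treat the types $(r,s)$ with $s\geq2$.
\end{sub}

\begin{sub}{\sc Organization of the paper.}\rm\\
Section 2 relates stability of the cokernel to stability of the morphism and gives the necessary condition. Section 3 describes the factorizations attached to destabilizing subbundles on a curve. The main estimate and the theorem on curves are in section 4. In section 5 we choose the curves and prove the results stated above. Section 6 contains examples.
\end{sub}

\section{The natural polarization}

\begin{sub}\label{natural}{\sc Stability of morphisms}\rm

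Let $\ke=\bigoplus m_i\ko(-d_i)$ and $\mu=c/(b-a)$. The weights
\[
\lambda_i=\frac{\mu+d_i}{b\mu}
\]
satisfy $\sum\lambda_im_i=1$, so that $\Lambda=(\lambda_1,\ldots,\lambda_r,-1/b)$ is a polarization in the sense of \cite{DT}. Consider the pairs $(\ke',V')$, other than $(0,0)$ and $(\ke,V)$, of a direct summand $\ke'\simeq\bigoplus m'_i\ko(-d_i)$ of $\ke$ and a subspace $V'\subset V$ with $\phi(\ke')\subset V'\ot\ko$. By \cite{DT}, definition 4.1, the morphism $\phi$ is $G$-semi-stable for $\Lambda$ if all these pairs satisfy
\begin{equation}\label{DTineq}
\sum_i(\mu+d_i)m'_i\leq\mu\dim V',
\end{equation}
and it is $G$-stable if all these inequalities are strict.

\begin{subsub}\label{necess}{\bf Proposition:}
If $\phi$ is injective and its cokernel $\kg$ is semi-stable, then \eqref{DTineq} holds for all pairs. If $\kg$ is stable, the inequalities are strict.
\end{subsub}

\begin{proof}
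Let $\kg'=(V'\ot\ko)/\phi(\ke')$. Inequality \eqref{DTineq} says that $\deg\kg'\leq\mu\rk\kg'$. The image of $\kg'\to\kg$ satisfies the same inequality by semi-stability. The kernel is a subsheaf of $\ke/\ke'$, and so has negative degree unless it is zero. This proves \eqref{DTineq}.

Suppose that $\kg$ is stable and that equality holds. Then the kernel is zero, and $\kg'$ is either zero or has the rank and degree of $\kg$. As $\deg\kg'=\sum d_im'_i$, the pair is $(0,0)$ or $(\ke,V)$.
\end{proof}

\begin{subsub}\label{necess2}{\bf Corollary:}
If an injective morphism has a semi-stable cokernel, then $b-a\leq(N-1)c/d$. The inequality is strict if the cokernel is stable and $a\geq2$.
\end{subsub}

\begin{proof}
A summand $\ko(-d)$ is mapped into $V'\ot\ko$ for some $V'$ of dimension at most $N$. Hence $\mu+d\leq\mu N$, strictly in the second case.
\end{proof}
\end{sub}

\section{Factorizations on a curve}

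\begin{sub}\label{setting}{\sc The setting}\rm

In sections 3 and 4, $C$ is a smooth connected projective curve of genus $g\geq1$, with canonical bundle $\omega$. We write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$, and $\chi(\ ,\ )$ for their difference. The extreme Harder--Narasimhan slopes of a bundle are denoted by $\mu_{\min}$ and $\mu_{\max}$.

Let $\ke$ be a vector bundle of rank $a\geq1$ on $C$, and $\delta$ a number with $0<\delta\leq\mu_{\min}(\ke^*)$. Let $\dim V=b>a$ and $W=\Hom(\ke,V\ot\ko)$. We introduce the constants
\[
\mu=\frac{\deg\ke^*}{b-a},\qquad \lambda=1-\frac1\mu,\qquad z=1+\frac\delta\mu,
\]
\[
\tau=\lambda\delta-g=(\delta+1-g)-z,\qquad \theta=z\tau,
\]
and we assume throughout that
\[
\tau\geq0,\qquad\text{and}\qquad \mu<2\ \text{ if }\ g\geq2. \tag{$*$}
\]
Then $0<\lambda<1$, and $v_0=g/\lambda$ satisfies $2g-1<v_0\leq\delta$. If $g\geq2$ we even have $v_0>2g\geq4$.

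It follows that $\ke^*$ is globally generated and that $H^1(\ke^*)=0$. Hence $\dim W=b\chi(\ke^*)$, and a general $\phi\in W$ is injective at every point of $C$. We only consider such morphisms. Their cokernels $\kg$ are vector bundles of slope $\mu$.
\end{sub}

\begin{sub}\label{rho}{\sc Sections of semi-stable bundles}\rm

A semi-stable bundle $\kp$ of slope $s$ satisfies $h^0(\kp)\leq\rho(s)\rk\kp$, where
\[
\rho(s)=\begin{cases}
0&\text{if } s<0,\\
1&\text{if } s=0,\\
1-(1-s)/g&\text{if } 0<s<1,\\
1+s/2&\text{if } 1\leq s\leq2g-2,\\
s+1-g&\text{if } s\geq1\text{ and } s>2g-2.
\end{cases}
\]
For $g\geq2$ the third line is the theorem of Brambila-Paz, Grzegorczyk and Newstead on semi-stable bundles of small slope, and the fourth is Clifford's theorem for semi-stable bundles. Both are proved in \cite{BGN}. The other cases are elementary. For $g=1$ we have $\rho(s)=s$ for all $s>0$.
\end{sub}

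\begin{sub}\label{critical}{\sc Critical subbundles}\rm

A subbundle $\kf\subset\kg$, different from $0$ and $\kg$, with quotient $\kq$, is called {\em critical} if
\[
\mu_{\min}(\kf)\geq\mu\geq\mu_{\max}(\kq).
\]
If $\kg$ is not semi-stable, the step of its Harder--Narasimhan filtration which collects the slopes greater than $\mu$ is critical. If $\kg$ is semi-stable, the critical subbundles are the proper non-zero subbundles of slope $\mu$.

Let $\kf$ be critical and let $J$ be the kernel of $V\to H^0(\kq)$. We define $\kk$ by the exact sequence
\[
0\lra\kk\lra(V/J)\ot\ko\overset{\pi}{\lra}\kq\lra0 .
\]
Then $H^0(\kk)=0$, and $\phi$ induces a morphism $f:\ke\to\kk$. Let
\[
\ks=\ker f,\qquad \kt=\coker f .
\]
The sheaf $\kt$ is the cokernel of $J\ot\ko\to\kf$, and may have torsion. We use the notation
\[
j=\dim J,\qquad x=b-j,\qquad k=\rk\kk,\qquad a'=\rk\ks,\qquad t=\rk\kt .
\]
Then
\begin{equation}\label{ranks}
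a-k=a'-t,\qquad \rk\kf=j+k-a,\qquad \deg\kf=\deg\ks^*+\deg\kt .
\end{equation}
Since $\ks^*$ is a quotient of $\ke^*$, its Harder--Narasimhan slopes are at least $\delta$. Since $\kt$ is a quotient of $\kf$, we have $\deg\kt\geq\mu t$. Finally $\ks$ and $\kt$ are not both zero, because $\deg\kf>0$.

\begin{subsub}\label{slopes}{\bf Lemma:}
All Harder--Narasimhan slopes of $\kk^*$ are at least $v_0$. In particular $H^1(\kk^*)=0$.
\end{subsub}

\begin{proof}
We may assume $\kk\neq0$. Let $\kp$ be the last Harder--Narasimhan quotient of $\kk^*$, and $v$ its slope. The image $X$ of $(V/J)^*$ in $H^0(\kp)$ generates $\kp$. We have $v>0$, since otherwise $\kp$ would be trivial and $\kk$ would have sections.

Consider the map $(X^*\ot\ko)/\kp^*\to\kq$. Its kernel is a subsheaf of $\kk/\kp^*$, all of whose slopes are negative, and its image has slope at most $\mu$ or is zero. Hence $\deg\kp\leq\mu(\dim X-\rk\kp)$, which implies
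\[
\rho(v)\geq1+v/\mu .
\]
If $g\geq2$ and $v\leq2g-2$, this contradicts $\rho(v)\leq1+v/2$ and $\mu<2$. So in all cases $v>2g-2$ and $\rho(v)=v+1-g$. The inequality now reads $\lambda v\geq g$.
\end{proof}
\end{sub}

\begin{sub}\label{scheme}{\sc The scheme of factorizations}\rm

For fixed $j$, $k$ and $\deg\kk$, let $Z$ be the scheme of triples $(J,\kk,\phi)$, where $J\subset V$ is a subspace, $\kk\subset(V/J)\ot\ko$ is a subbundle, and $\phi\in W$ maps $\ke$ into $\kk$ modulo $J\ot\ko$. It is a locally closed subscheme of the product of $W$ and a relative Quot scheme over a Grassmannian.

The points which come from critical subbundles form an open subset of $Z$, and we call them critical points. Only finitely many schemes $Z$ have critical points, because $0\leq\deg\kq\leq\mu b$. For a critical point we put
\[
m=\chi(\ke^*)-\chi(\kk^*)-j=\deg\kf-\rk\kf-g(a-k),
\]
and we define its discriminant by
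\[
\Delta=xm-\hom(\ks,\kk)+\chi(\kt,\kk).
\]

\begin{subsub}\label{tangent}{\bf Proposition:}
Let $Y\subset Z$ be an irreducible variety of critical points which dominates $W$. Then at a general point of $Y$ the following holds.
\begin{enumerate}
\item $\Delta\leq0$.
\item If $\Delta=0$ and $\det\kf$ is constant on $Y$, then $f$ is surjective. If moreover $g=1$, then $f$ has a right inverse.
\end{enumerate}
\end{subsub}

\begin{proof}
We first show that the tangent space $TZ$ at a critical point has dimension $\dim W-\Delta$. The scheme $Z$ is locally trivial over the Grassmannian, with fibre $\Hom(\ke,J\ot\ko)\times Z'$, where $Z'$ is the scheme of pairs $(\kk,f)$.

A tangent vector of $Z'$ is a pair of morphisms $\xi:\kk\to\kq$ and $\psi:\ke\to(V/J)\ot\ko$ with $\xi f=\pi\psi$. Consider the maps
\[
\Hom(\kk,\kq)\overset{\partial}{\lra}\Ext^1(\kk,\kk)\overset{f^*}{\lra}\Ext^1(\ke,\kk).
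\]
For given $\xi$, a morphism $\psi$ exists if and only if $f^*\partial\xi=0$, and it is then unique up to $\Hom(\ke,\kk)$.

By \ref{slopes} the map $\partial$ is surjective, and $\hom(\kk,\kq)=x\chi(\kk^*)-\chi(\kk,\kk)$. As $\Ext^2$ vanishes on $C$, the cokernel of $f^*$ is $\Ext^1(\ks,\kk)$. Using $[\ke]-[\kk]=[\ks]-[\kt]$ we get
\begin{align*}
\dim TZ'&=x\chi(\kk^*)-\chi(\kk,\kk)+\chi(\ke,\kk)+\ext^1(\ks,\kk)\\
&=x\chi(\kk^*)+\hom(\ks,\kk)-\chi(\kt,\kk).
\end{align*}
Therefore $\dim TZ=jx+j\chi(\ke^*)+\dim TZ'=b\chi(\ke^*)-\Delta$. This proves (1).

In the situation of (2) we have $TY=TZ$ by dimensions. Up to sign, $\partial\xi$ is the Kodaira--Spencer class of $\kk$, and its trace is that of $\det\kk=\det\kf\ot\det\ke$. So the trace $\Ext^1(\kk,\kk)\to H^1(\ko)$ vanishes on the kernel of $f^*$. By Serre duality the image of
\[
\Hom(\kk,\ke\ot\omega)\overset{f}{\lra}\Hom(\kk,\kk\ot\omega)
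\]
contains $\mathrm{id}_\kk\ot H^0(\omega)$. Since $\omega$ is globally generated, $f$ is surjective. If $g=1$, then $\omega\simeq\ko$ and $\mathrm{id}_\kk$ factors through $f$.
\end{proof}
\end{sub}

\section{Stability on a curve}

We keep the notation of section 3 and the assumption $(*)$.

\begin{sub}{\sc Estimate of the discriminant}\rm

For $u\geq\delta$ and $v\geq v_0$ let
\[
\varepsilon(u,v)=(\lambda u-g)(1+v/\mu)-\rho(u-v).
\]
We also put $\kappa=\lambda(1+v_0/\mu)=1+(g-1)/\mu$.

\begin{subsub}\label{pointwise}{\bf Lemma:}
\begin{enumerate}
\item $\varepsilon(u,v)\geq\min(0,\theta-1)$.
\item If $\theta>1$, and if $g\geq2$ or $v>v_0$, then $\varepsilon(u,v)>0$.
\item If $g=1$ and $u\neq v$, then $\varepsilon(u,v)\geq0$.
\end{enumerate}
\end{subsub}

\begin{proof}
Let $s=u-v$ and $P=(\lambda u-g)(1+v/\mu)$. Then
\[
P=\lambda(1+v/\mu)(u-v_0)\geq\kappa(u-v_0)\geq\kappa s .
\]

{\em Case 1: $s\leq0$.} Here $v\geq\delta$, so $P\geq\theta$. Hence $\varepsilon\geq\theta\geq0$ if $s<0$, and $\varepsilon\geq\theta-1$ if $s=0$.

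{\em Case 2: $s>0$ and $g=1$.} Here $\kappa=1$ and $\rho(s)=s$, so $\varepsilon\geq v-v_0\geq0$.

{\em Case 3: $s>0$ and $g\geq2$.} Here $\kappa>(g+1)/2\geq3/2$. If $s\geq1$, then $P>3s/2\geq\rho(s)$. If $1/\kappa\leq s<1$, then $P\geq1>\rho(s)$.

If $s<1/\kappa$, then $s<2/(g+1)\leq4/(g+4)$, which gives $\rho(s)<1-s/4$. On the other hand $v\geq\delta-s$ and $\delta>4$, so that
\[
P\geq\tau\Bigl(1+\frac{\delta-s}{\mu}\Bigr)=\theta\Bigl(1-\frac{s}{\mu+\delta}\Bigr)\geq\theta\Bigl(1-\frac s4\Bigr).
\]
Hence $\varepsilon>(\theta-1)(1-s/4)$. The three assertions follow.
\end{proof}

\begin{subsub}\label{estimate}{\bf Proposition:}
Let $a_i,u_i$ be the ranks and slopes of the Harder--Narasimhan factors of $\ks^*$ at a critical point, and $k_l,v_l$ those of $\kk^*$. If $k=0$, then $\Delta>0$. If $k\geq1$, then
\[
\Delta\ \geq\ \sum_{i,l}a_ik_l\,\varepsilon(u_i,v_l)+\frac{g-1}{\mu}\Bigl(k(\deg\kt-\mu t)+t\deg\kq\Bigr).
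\]
\end{subsub}

\begin{proof}
From $\rk\kf\leq\deg\kf/\mu$ and \eqref{ranks} we obtain
\begin{equation}\label{mbound}
m\ \geq\ \sum_ia_i(\lambda u_i-g)+\lambda\deg\kt+gt\ \geq\ 0 .
\end{equation}
If $k=0$, then $\kq$ is trivial and $\kf$ has slope greater than $\mu$. So the first inequality is strict, and $\Delta=xm>0$.

Let now $k\geq1$ and $q=\deg\kq=\sum k_lv_l$. From $\rk\kq\geq q/\mu$ we obtain
\begin{equation}\label{xbound}
x\ \geq\ k+q/\mu\ =\ \sum_lk_l(1+v_l/\mu).
\end{equation}
Tensor products of semi-stable bundles are semi-stable, so \ref{rho} gives
\[
\hom(\ks,\kk)\leq\sum_{i,l}a_ik_l\,\rho(u_i-v_l).
\]
By Riemann--Roch, $\chi(\kt,\kk)=-k\deg\kt-tq-tk(g-1)$. Multiplying \eqref{mbound} and \eqref{xbound}, we find that $\Delta-\sum a_ik_l\varepsilon(u_i,v_l)$ is at least
\begin{multline*}
(k+q/\mu)(\lambda\deg\kt+gt)-k\deg\kt-tq-tk(g-1)\\
=\bigl(\lambda(k+q/\mu)-k\bigr)(\deg\kt-\mu t)+(g-1)tq/\mu .
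\end{multline*}
Finally $q\geq kv_0$ by \ref{slopes}, so that $\lambda(k+q/\mu)-k\geq(\kappa-1)k=(g-1)k/\mu$.
\end{proof}
\end{sub}

\begin{sub}{\sc The general cokernel}\rm

On an elliptic curve stable bundles exist only when rank and degree are coprime, so we need a weaker notion. Let $H$ be an ample line bundle on $C$. We call a bundle {\em $H$-stable} if it is semi-stable and no proper non-zero subbundle of the same slope has a power of $H$ as determinant.

\begin{subsub}\label{curve}{\bf Theorem:}
Assume $(*)$. The cokernel of a general $\phi\in W$ is $H$-stable in each of the following cases.
\begin{enumerate}
\item[(i)] $\theta>1$.
\item[(ii)] $\ke=aL^{-1}$ for a line bundle $L$ of degree $\delta$, and $a^2+b^2-\chi(L)ab=1$.
\end{enumerate}
In case {\rm(i)} with $g\geq2$ it is stable.
\end{subsub}

\begin{proof}
{\em Step 1.} Let $\theta>1$ and $g\geq2$. Since $\ks$ and $\kt$ are not both zero, \ref{estimate} and \ref{pointwise}, (2) give $\Delta>0$ at every critical point. By \ref{tangent}, (1) the general cokernel has no critical subbundle, and so is stable.

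\smallskip
{\em Step 2.} In the other cases suppose that the general cokernel is not $H$-stable. We claim that there is an irreducible variety $Y$ of critical points which dominates $W$ and on which $\det\kf$ is constant.

If the general cokernel is semi-stable, this follows from the definition and the finiteness in \ref{scheme}. If it is not, we use the relative Harder--Narasimhan filtration over an open subset of $W$, \cite{HL}, 2.3. It gives a variety $Y$ isomorphic to an open subset of $W$, and every morphism from such a variety to the Picard variety is constant.

At a general point of $Y$ we have $\Delta\leq0$, and hence $k\geq1$. We derive a contradiction at such a point.

\smallskip
{\em Step 3.} Let $\theta>1$ and $g=1$. By \ref{estimate} and \ref{pointwise}, (1) we have $\Delta\geq0$, hence $\Delta=0$. By \ref{tangent}, (2) the morphism $f$ has a right inverse. Then $\kt=0$, $\ks\neq0$, and all $v_l\geq\delta>v_0$. Now \ref{pointwise}, (2) gives $\Delta>0$, a contradiction.

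\smallskip
{\em Step 4.} In case (ii) we have
\[
z=b/a,\qquad \tau=\chi(L)-z,\qquad \theta=1-1/a^2 .
\]
We show that $\Delta\geq-1/4$.

Let $g\geq2$. The sum in \ref{estimate} is at least
\[
-a'k/a^2=-a'(a-a'+t)/a^2\geq-1/4-t .
\]
The second term is at least $t$, because $\deg\kq\geq v_0>4$ and $\mu<2$.

Let $g=1$. By \ref{pointwise}, (3) only the factors with $v_l\geq\delta$ can give negative terms. The duals of these factors make up a quotient $\kk_1$ of $\kk$ with $\deg(\kk_1\ot L)\leq0$. The image of $a\ko\to\kk_1\ot L$ has non-negative degree. So the cokernel of $\ke\to\kk_1$, of rank $t_1$ say, has degree at most $-\delta t_1$. Being a quotient of $\kf$, it has degree at least $\mu t_1$. Hence $t_1=0$ and $\rk\kk_1\leq a-a'$. The sum in \ref{estimate} is therefore at least $-a'(a-a')/a^2\geq-1/4$.

As $\Delta$ is an integer and $\Delta\leq0$, we conclude that $\Delta=0$.

\smallskip
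{\em Step 5.} By \ref{tangent}, (2) the bundle $\kk\ot L$ is now a quotient of $a\ko$. It is in fact trivial. For $g=1$ this is clear, since it is a direct summand. For $g\geq2$ we have $z>\delta/2$ and $z\tau<1$, so that $\tau\delta<2\leq g\leq\lambda\delta$. Hence the slopes of $\kk\ot L$ are at most $\delta-v_0=\tau/\lambda<1$. By \ref{rho} it has at most $k$ independent sections, and these generate it.

Thus $\kk\simeq kL^{-1}$ and $\ks\simeq a'L^{-1}$, with $a'+k=a$ and $0<a'<a$. The inequality $\rk\kf\leq\deg\kf/\mu$ reads $j\leq a'b/a$. The integers $a$ and $b$ are coprime, so $j\leq a'z-1/a$. It follows that
\[
m=a'\chi(L)-j\geq a'\tau+1/a,\qquad x=b-j\geq kz,
\]
and finally
\[
\Delta=xm-a'k\ \geq\ a'k(\theta-1)+\frac{kz}{a}\ =\ \frac{k(b-a')}{a^2}\ >\ 0 .
\]
This contradicts step 4.
\end{proof}
\end{sub}

\section{Restriction to curves}

We return to $\P_n$ and to the notation of the introduction.

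\begin{sub}{\sc Choice of the curve}\rm

For $n\geq3$ we use the theorem of Ballico and Ellia, \cite{BE}: if $g\geq0$ and $e\geq g+n$, there is a smooth connected curve $C\subset\P_n$ of degree $e$ and genus $g$ with $H^1(\ko_C(1))=0$, such that every restriction map $H^0(\ko_{\P_n}(i))\to H^0(\ko_C(i))$ is injective or surjective.

We also need the following remark. If $h\geq3$ and $z>1$, then
\begin{equation}\label{half}
z(h-z)\leq1\quad\Longrightarrow\quad z>h-\tfrac12 .
\end{equation}
Indeed $z(h-z)$ is concave in $z$, and exceeds $1$ at $z=1$ and at $z=h-\frac12$.

\begin{subsub}\label{choice}{\bf Lemma:}
Let $n\geq2$, $d\geq1$ and $z>1$. There is a smooth connected curve $C\subset\P_n$, of degree $e$ and genus $g\geq1$, with the following properties, where $h=ed+1-g$.
\begin{enumerate}
\item If $d=1$, then $C$ is projectively normal. If $d\geq2$, then $\ki_C$ is $(d+1)$-regular.
\item Either $h=N$, or $h<N$ and $z(h-z)>1$.
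\item Either $g=1$ or $z>1+ed/2$.
\end{enumerate}
\end{subsub}

\begin{proof}
For $d=1$ we take an elliptic normal curve of degree $n+1$. Let now $d\geq2$. Note that (1) implies $h\leq N$.

{\em The case $n=2$.} A smooth curve of degree $e$ has $h=h_e=ed-e(e-3)/2$, and $h_{d+1}=N$. Let $e\geq3$ be minimal with $h_e=N$ or $z(h_e-z)>1$. Then $e\leq d+1$, which gives (1) and (2). If $e=3$, then $g=1$. If $e\geq4$, we have
\[
h_{e-1}-1-\frac{ed}{2}=\frac{(e-2)(d-e+3)}{2}\geq2 ,
\]
and $z>h_{e-1}-\frac12$ by minimality and \eqref{half}. This gives (3).

{\em The case $n\geq3$.} We have $N\geq d(d+n)$. For $n=3$ this amounts to $(d-1)(d-2)\geq0$, and passing from $n$ to $n+1$ increases $N$ by $\binom{n+d}{d-1}\geq d$. So $e_0=\lfloor N/d\rfloor$ is at least $d+n$.

If $e_0d=N$ or $z(e_0d-z)>1$, we take $e=e_0$ and $g=1$. Otherwise we take $e=e_0+1$ and $g=ed+1-N$, so that $2\leq g\leq d$ and $h=N$. In this second case \eqref{half} and $(e_0-1)d\geq3$ give
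\[
z>e_0d-\tfrac12\geq1+ed/2 .
\]
In both cases $e\geq g+n$, and we let $C$ be a curve given by \cite{BE}. Since $h^0(\ko_C(d))=h\leq N$, we have $H^1(\ki_C(d))=0$. Moreover $H^2(\ki_C(d-1))=H^1(\ko_C(d-1))=0$. The other vanishings needed for $(d+1)$-regularity hold for every curve.
\end{proof}
\end{sub}

\begin{sub}{\sc Passage from curves to $\P_n$}\rm

\begin{subsub}\label{passage}{\bf Lemma:}
Let $C\subset\P_n$ be a smooth connected curve. Suppose that for each $\gamma\in\PGL(n+1)$ the restriction to $\gamma C$ of a general $\phi\in W$ is injective, with a locally free $\ko(1)$-stable cokernel. Then a general $\phi\in W$ is injective, with a torsion free stable cokernel.
\end{subsub}

\begin{proof}
The pairs $(\gamma,\phi)$ with the stated property form a constructible set, by the existence of relative Quot schemes. It is dense in each $\{\gamma\}\times W$, so it contains a dense open subset of $\PGL(n+1)\times W$. Hence a general $\phi$ has the property for general $\gamma$.

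The locus where such a $\phi$ drops rank misses a curve, and so has codimension at least $2$. Therefore $\phi$ is injective. Its cokernel $\kg$ has homological dimension at most $1$ and is locally free in codimension $1$, so it is torsion free.

Suppose that $\kf\subset\kg$ is a saturated subsheaf with $0<\rk\kf<\rk\kg$, whose slope is at least that of $\kg$. A general $\gamma C$ misses the set of codimension at least $2$ where $\kg$ or $\kg/\kf$ is not locally free. Then $\kf|_{\gamma C}$ is a subbundle of $\kg|_{\gamma C}$ of at least the same slope, with determinant $\ko(c_1(\kf))$. This contradicts $\ko(1)$-stability.
\end{proof}
\end{sub}

\begin{sub}{\sc Proof of theorem \ref{main2}}\rm

Let $z=1+d(b-a)/c$. The hypothesis says that $1<z<\sigma$, hence $z(N-z)>1$. Let $C$ be any translate of the curve of \ref{choice}.

The restriction map $H^0(\ke^*)\to H^0(\ke^*|_C)$ is surjective. For $d=1$ this is projective normality. For $d\geq2$, the tensor product of the $(d+1)$-regular sheaf $\ki_C$ and the $(-d)$-regular vector bundle $\ke^*$ is $1$-regular, \cite{Laz}, 1.8.9, so that $H^1(\ki_C\ot\ke^*)=0$. Thus a general $\phi\in W$ restricts to a general morphism on $C$.

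As $\ke^*(-d)$ is globally generated, we may take $\delta=ed$ in \ref{setting}. The slope of the cokernel on $C$ is $ec/(b-a)=ed/(z-1)$. So the constant $z$ of \ref{setting} is the present one, and
\[
\tau=h-z,\qquad\theta=z(h-z).
\]
By \ref{choice}, (2) we have $\theta>1$. By \ref{choice}, (3) the slope is less than $2$ if $g\geq2$. Hence $(*)$ holds, and the theorem follows from \ref{curve}, (i) and \ref{passage}. \qed
\end{sub}

\begin{sub}{\sc Proof of theorem \ref{main1}}\rm

Let $D=a^2+b^2-Nab$. It is not zero, because $N^2-4$ is not a square. If $D<0$, then $b/a<\sigma$ and theorem \ref{main2} applies.

Let $D=1$ and $z=b/a$. Then $z(N-z)=1-1/a^2$, so the curve of \ref{choice} has $h=N$, and $\tau=N-z\geq0$. As above, restriction to any translate of this curve is surjective on morphisms, and $(*)$ holds. We conclude by \ref{curve}, (ii) with $L=\ko_C(d)$, and by \ref{passage}.

Conversely, the stabilizer in $\GL(a)\times\GL(b)$ of an injective morphism is the automorphism group of its cokernel $\kg$, since $V=H^0(\kg)$. If $\kg$ is stable, this group is $\C^*$. Comparing the dimensions of the orbit and of $W$ gives $D\leq1$. \qed
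\end{sub}

\begin{sub}{\sc Proof of corollaries \ref{main3} and \ref{main4}}\rm

Parts (1) and (2) of \ref{main3}, and the necessity in (3), follow from \ref{main2} and \ref{necess2}. Suppose that $c<N$ and $b-a<(N-1)c/d$, and let $z=1+d(b-a)/c$. Then $N-z\geq1/c$. If we had $z(N-z)\leq1$, then $z>N-\frac12>c$ by \eqref{half}, and so $z(N-z)>1$, which is absurd. Hence $z<\sigma$ and (1) applies.

In \ref{main4} the set $U$ is open because stability is an open condition, and it is not empty by the preceding results. Its points are $G$-stable by \ref{necess}.

Let $\phi\in U$ have cokernel $\kg$. Then $V=H^0(\kg)$, and $\ke$ is the kernel of the evaluation map. So the fibres of the map to the moduli space are the orbits, and the stabilizers are $\C^*$. Up to sign, the differential of this map is the composition
\[
\Hom(\ke,V\ot\ko)\lra\Hom(\ke,\kg)\lra\Ext^1(\kg,\kg).
\]
The first arrow is surjective because $\Ext^1(\ke,\ke)=0$. The second is surjective because $H^1(\kg)=0$ for $n\geq3$. A morphism from a smooth variety with surjective differentials is smooth, and its target is smooth along the image. So the image is open, smooth and unirational, of dimension $\dim W-\dim G+1$. \qed
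\end{sub}

\section{Examples}

\begin{sub}{\sc Examples of type $(1,1)$}\rm

For $a=1$ the condition of \ref{main1} is $b\leq N$. This gives one proof, for all $n\geq2$, $d$ and $2\leq b\leq N$, that the syzygy sheaf of $b$ general forms of degree $d$ is stable. The five plane conics of \cite{KK} need no separate treatment.

For matrices of cubics on $\P_3$ we have $N=20$ and $\sigma=10+\sqrt{99}$. The general cokernel is stable if $1<b/a<\sigma$. Beyond this bound it is stable exactly for $(a,b)=(1,20)$, $(20,399)$, $(399,7960),\ldots$

For matrices of quartics on $\P_2$ we have $N=15$. The proof uses a plane cubic while $z=b/a$ satisfies $z(12-z)>1$, then a plane quartic while $z(14-z)>1$, and a plane quintic for the remaining values.
\end{sub}

\begin{sub}{\sc Example of type $(2,1)$}\rm

Consider the morphisms $m_1\ko(-2)\oplus m_2\ko(-1)\to b\ko$ on $\P_n$ of \cite{DT}, with $m_2\geq1$ and $b>m_1+m_2$. Here $d=1$ and $\mu=(2m_1+m_2)/(b-m_1-m_2)$. By \ref{main3} the general cokernel is stable if $(n-1)\mu(\mu+1)>1$, and it is not semi-stable if $\mu<1/n$.
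\end{sub}

\begin{sub}{\sc Examples of type $(r,1)$}\rm

On $\P_3$ let the smallest degree be $d=3$, the other degrees and the multiplicities being arbitrary. The general cokernel is not semi-stable if its slope is less than $3/19=0.15789\ldots$, and it is stable if its slope exceeds $3/(9+\sqrt{99})=0.15831\ldots$

For the morphisms $\ko(-7)\oplus\ko(-4)\oplus2\ko(-3)\to b\ko$ with $b>4$ we have $c=17<N$, so that \ref{main3}, (3) applies. The general cokernel is stable exactly for $5\leq b\leq111$.
\end{sub}

\end{document}
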